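\documentclass[leqno,a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\F}{\mathbf F}
\newcommand{\Z}{\mathbf Z}
\newcommand{\PP}{\mathbf P}
\newcommand{\sect}[1]{\par\bigskip{\bf #1}\par\nobreak}
\newcommand{\para}[1]{\par\medskip{\bf #1}\ }
\newcommand{\pf}{\par\smallskip\textit{Proof.}\ }
\newcommand{\qed}{\hfill$\square$\par}
\begin{document}

\begin{center}
{\Large Equivariant deformation of non-ordinary curves\\[1ex] in positive characteristic}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}{\small {\bf Abstract.} Let a finite group act on a curve in odd characteristic $p$. Cornelissen and Kato computed the Krull dimension of the equivariant deformation ring when the curve is ordinary. We determine it whenever the wild inertia groups are elementary abelian, for arbitrary ramification jumps and arbitrary tame inertia. For all inertia groups we prove an upper bound in terms of the ramification filtration, and we find the optimal bound when the jumps are integers prime to $p$. We also prove a lower bound for a class of actions in which every inertia group occurs. In this class it gives an exact formula, also for non-abelian wild inertia, when the jumps are smaller than $p$.}
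\end{quote}

\sect{Introduction.}

Let $X$ be a smooth projective curve of genus $g\ge2$ over an algebraically closed field $k$, and let $\rho:G\hookrightarrow\mathrm{Aut}(X)$. The deformations of $(X,\rho)$ to Artinian local $k$-algebras are pro-represented by a ring $H_{X,\rho}$. Its Krull dimension is the number of parameters on which $X$ can depend while keeping its $G$-action. Let $Y=G\backslash X$ have genus $g_Y$ and carry $b$ branch points. In characteristic zero the dimension is $3g_Y-3+b$. In characteristic $p$, the local-global principle of Bertin and M\'ezard \cite{BM} gives
\begin{equation}\label{global}
\dim H_{X,\rho}=3g_Y-3+b+\sum_P h_P ,
\end{equation}
where $P$ runs over the wild branch points and $h=h_P$ depends only on the local action above $P$. Write the inertia group as $W\rtimes C$, with $W$ a $p$-group and $C$ cyclic of order $n$ prime to $p$. If $X$ is ordinary, then $W=(\Z/p\Z)^t$ and its only ramification jump is $1$. The main algebraic theorem of Cornelissen and Kato \cite{CK} says that in this case $h=t/s$, where $s=[\F_p(\zeta_n):\F_p]$. We study $h$ without assuming that $X$ is ordinary. The main new difficulty is that a branch point can break up, and that doing so can increase the number of moduli.

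\para{Example.} Let $p=5$, and let $G=\F_{25}\rtimes\{\pm1\}$ act on $y^{25}-y=x^7$. The deformations with a single wild branch point depend on five parameters. But the pole of order $7$ can also break into two poles of order $3$, and $\dim H_{X,\rho}=6$ (see 7.3).

\medskip

To state the result, let $W^u$ be the upper ramification filtration of $W$, viewed as a Galois group over its own fixed field, and let $m$ be its last jump. Refine it to a chain of normal subgroups of $W\rtimes C$ whose quotients $A_1,\dots,A_J$ are irreducible $\F_p[C]$-modules. Let $m_1\le\dots\le m_J=m$ be the corresponding jumps, which lie in $\Z[1/p]$. Put
$$E_j=\{i\in\Z: i\equiv p^am_j \bmod n\ \text{for some }a\},\qquad r=\sum_{j=1}^J\#\{i\in E_j:0<i\le m_j,\ p\nmid i\}.$$

When the $m_j$ are integers prime to $p$, we need a second invariant. Let $V=\bigoplus A_j$. For a filtration $H=(H^0\supseteq H^1\supseteq\cdots)$ of $V$ by subspaces, eventually zero, and for $\chi\in V^*$, put $c_H(\chi)=\#\{i\ge0:\chi(H^i)\ne0\}$. A {\sl splitting with $N$ orbits} consists of a $C$-stable filtration $H_0$ and non-zero filtrations $H_1,\dots,H_N$ such that, for all $\chi\neq0$,
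\begin{equation}\label{split}
c_{H_0}(\chi)+\sum_{x=1}^N\sum_{\tau\in C}c_{H_x}(\chi\tau)\le\max\{m_j+1:\chi(A_j)\ne0\}.
\end{equation}
Its {\sl weight} is
\begin{equation}\label{weight}
\sum_{p\nmid i}\Big(\ell_i(H_0^i)+\sum_{x=1}^N\dim H_x^i\Big),
\end{equation}
where $\ell_i$ counts the composition factors isomorphic to some $A_j$ with $i\in E_j$. The weight is at most $r$ (see 2.2), and the splitting is {\sl tight} if its weight is $r$. Let $\nu$ be the largest number of orbits of a tight splitting, diminished by $1$ if $n=1$. This is a maximum over a finite set that depends only on $C$, the $A_j$ and the $m_j$. Explicit values are given in 7.3.

Finally, call the local action {\sl regular} if its jumps are integers and
\begin{equation}\label{regular}
[W^i,W^j]\subseteq W^{i+j},\qquad (W^i)^p\subseteq W^{pi}\qquad(i,j\ge1).
\end{equation}
By local class field theory, all actions with abelian $W$ are regular. Every group $W\rtimes C$ has regular actions (6.6).

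\para{Main Theorem} (cf.\ 7.1). {\sl Let $p>2$. The local terms in \eqref{global} satisfy the following.

\textup{(a)} If $W$ is elementary abelian, then $h=r+\nu$.

\textup{(b)} If $W$ is arbitrary and its jumps are integers prime to $p$, then $h\le r+\nu$. This bound is attained for all such data $(C,A_j,m_j)$.

\textup{(c)} For every action, $h\le r+\lfloor m/np\rfloor+1$. The last summand can be omitted if $n=1$. If $m<p$, then $h\le r$.

\textup{(d)} For every regular action, $h\ge r$. In particular, $h=r$ for regular actions with $m<p$.}

\medskip

For $m=1$ we have $r=t/s$, so (d) contains the formula of \cite{CK}. It also gives a closed formula for all curves of $p$-rank greater than $g-p(p-1)/2$ (7.2). The definition of $\nu$ has to allow subspaces that are not $C$-stable (7.4).

Bertin and M\'ezard \cite{BM} treated $\Z/p\Z$ with arbitrary conductor. The case $m=1$ was pursued in \cite{CM,BC}, and tangent spaces of general actions were studied in \cite{Ko}. Closest to this paper is the work of Pries \cite{Pr} on {\sl equiramified} deformations, in which the branch point does not break up. The number $r$ is in essence her upper bound for their dimension. She showed that it is attained for abelian $p$-groups and for $(\Z/p\Z)^t\rtimes\Z/n\Z$, but not always. See \cite{OP} for cyclic $W$. Deformations that break up branch points were used by Pop \cite{Po}, and the resulting strata were counted for cyclic $p$-groups by Pries--Zhu \cite{PZ} and Dang--Hippold \cite{DH}. Our results concern the whole deformation ring and allow non-abelian inertia.

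Part A proves the upper bounds. We count the moduli of a generic deformation one layer $A_j$ at a time, using Pries's method of twisting by Artin--Schreier classes. Each new orbit of branch points gains a parameter, and each layer may lose some. The main step (4.2) shows that a configuration with $N$ orbits and total loss $D$ can be replaced by a tight splitting with at least $N-D$ orbits. Part B realizes tight splittings as deformations, and constructs families with non-abelian $W$ from a filtration of the group algebra.

\para{Remark.} We do not determine $h$ for every action. For regular actions not covered by (a), with $m\ge p$, the theorem locates $h$ only up to an error of at most $\lfloor m/np\rfloor+1$. For non-regular actions it gives only upper bounds.

\para{Convention.} From now on $k$ is algebraically closed of characteristic $p>2$. We put $\epsilon=1$ if $n=1$, and $\epsilon=0$ otherwise.

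\sect{PART A: UPPER BOUNDS}

\sect{1. Localization and moduli of covers}

\para{1.1 The local term.} By \cite[\S3.3]{BM}, $H_{X,\rho}$ is a power series ring in $h^1(Y,\pi_*^G\mathcal T_X)$ variables over the completed tensor product of the local versal rings $H_{\rho_P}$. Here $\pi:X\to Y$ is the quotient map. Moreover $\pi_*^G\mathcal T_X=\mathcal T_Y(-\sum\lceil\delta_P/e_P\rceil P)$, where $\delta_P$ is the exponent of the different and $e_P$ the ramification index (cf.\ \cite[\S1]{CK}). This sheaf has no sections, since $g\ge2$. Riemann--Roch gives \eqref{global} with
$$h_P=\dim H_{\rho_P}+\lceil\delta_P/e_P\rceil-1,$$
which vanishes at tame points. From now on we fix a local action of $G=W\rtimes C$ with $W\neq1$.

\para{1.2 The layers.} The fixed field of $W$ is $k((z))$, where $\tau z=\theta(\tau)z$ for a faithful character $\theta$ of $C$. Write the chain from the introduction as $W=W_1\supset\dots\supset W_{J+1}=1$. Then $A_j=W_j/W_{j+1}$ is central in $W/W_{j+1}$.

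{\sl The characters occurring in $A_j\otimes k$ are the $\theta^i$ with $i\in E_j$, each once.} Indeed, let $l_j$ be the lower jump of $A_j$. By \cite[IV, Prop.\ 9]{Se}, these characters are the $\theta^{p^al_j}$. In particular $(|A_j|-1)l_j\equiv0\bmod n$. Herbrand's formula $l_{j+1}-l_j=(W:W_{j+1})(m_{j+1}-m_j)$ now gives $(W:W_j)m_j\equiv l_j\bmod n$ by induction, which proves the claim. Thus $\ell_i(M)$ is the multiplicity of $\theta^i$ in $M\otimes k$.

\para{1.3 A global model.} By the theorem of Harbater, Katz and Gabber \cite{Ka}, the local action extends to a $G$-curve, which we now call $X$, such that $W\backslash X$ is the $z$-line and $X\to\PP^1_z$ is totally ramified over $0$ and \'etale elsewhere.

By a {\sl cover} over an algebraically closed field $\Omega\supseteq k$ we mean a $G$-curve $X_\Omega$ together with a $C$-equivariant identification $W\backslash X_\Omega=\PP^1_z$, such that $X_\Omega\to\PP^1_z$ is \'etale over $z=\infty$ and over $z^n=1$. Its {\sl number of moduli} $\mu$ is the least transcendence degree over $k$ of an algebraically closed field of definition.

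\para{1.4 Lemma.} {\sl \textup{(a)} There is a cover with $\mu\ge h$ on which the fixed divisor of every $\gamma\in G-\{1\}$ has the same degree as on $X$. If $n=1$, we may take it to be branched at $0$.

\textup{(b)} Let $\kappa\supseteq k$ be algebraically closed. Consider a possibly disconnected cover defined over $\kappa((\lambda))$. Suppose that it is \'etale over the generic point of the special fibre of $\PP^1_{\kappa[[\lambda]]}$, with reduction $\kappa(X)$, and that the degree of its geometric different is at most that of $X$. Then it is connected and $h\ge\mu-\epsilon$. If it is branched at $0$, then $h\ge\mu$.}

\pf Choose a prime $l\ge3$ not dividing $|G|$. To each cover attach the $G\times\Z/l\Z$-curve $X'_\Omega$ obtained by adjoining $(z^n-1)^{1/l}$. The curve $X'$ has genus at least $2$. Its quotient is a line with three branch points, two of them tame. So its deformation ring has dimension $h$, by \eqref{global}. This ring is a completed local ring of the Deligne--Mumford stack of curves of the same genus with a $G\times\Z/l\Z$-action, which is of finite type over $k$. Hence $h$ is the largest number of moduli of such a curve specializing to $X'$.

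(a) Take the geometric generic fibre over a component of dimension $h$. Fixed schemes of non-trivial elements are relative Cartier divisors, so their degrees are constant. By Hurwitz's formula, so are the genera of all quotients. Tame branch points deform to single tame branch points with the same inertia, and we place the two given ones at $z^n=1$ and $z=\infty$. If $n>1$, we place the other fixed point of $C$ at $0$. If $n=1$, we place any wild branch point there. The generic fibre is then $X'_\Omega$ for a cover $X_\Omega$, and $X'_\Omega$ is defined wherever $X_\Omega$ is.

(b) After a finite extension of $\kappa((\lambda))$, the normalization of $\PP^1$ in the function algebra of $X'_\Omega$ has smooth generic fibre. Its special fibre is Cohen--Macaulay and generically reduced, hence an integral curve with normalization $X'_\kappa$. By the hypothesis on the different, $\chi(\mathcal O_{X'_\Omega})\ge\chi(\mathcal O_{X'})$. Constancy of $\chi(\mathcal O)$ forces the special fibre to be smooth. So $X'_\Omega$ specializes to $X'$. Finally, the branch points of $X'_\Omega$ are rational over any algebraically closed field of definition. The same then holds for the coordinate $z$, unless $n=1$ and $0$ is not a branch point. In that case one further parameter suffices. \qed

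\para{1.5 Artin--Schreier classes.} Let $V$ be a finite $\F_p[C]$-module, and let $\varphi$ denote Frobenius on the coefficients of $V\otimes\Omega(z)$. A $C$-invariant $f\in V\otimes\Omega(z)$ defines a $V\rtimes C$-curve $\varphi(\eta)-\eta=f$. Put $z_0=z$, $z_\infty=1/z$, and $z_a=z/a-1$ otherwise. For a finite non-empty $C$-stable set $\Sigma$, every class in $H^1(\PP^1_\Omega-\Sigma,V)$ has a unique {\sl reduced} representative
$$f=\sum_{a\in\Sigma}\ \sum_{i>0,\ p\nmid i}v_{a,i}z_a^{-i},\qquad v_{a,i}\in V\otimes\Omega .$$
It is invariant if the class is. For $i\geq1$, the $i$-th upper ramification group at $a$ is the smallest $H\subseteq V$ with $v_{a,l}\in H\otimes\Omega$ for all $l\ge i$.

\sect{2. Splittings and differentials}

\para{2.1 Notation.} Let $R_j[a,b)$ be the number of $i\in E_j$ with $a\le i<b$. Write $R_j=R'_j+R^p_j$, where $R'_j$ counts those prime to $p$. Put $s_j=\dim A_j$. Any $n$ consecutive integers contain $s_j$ elements of $E_j$, and any $np$ consecutive integers contain $s_j$ multiples of $p$ in $E_j$. We drop $j$ when it is fixed.

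We also consider splittings in which the numbers $m_j+1$ in \eqref{split} are replaced by arbitrary integers $e_j\ge0$. In particular we speak of splittings of a single layer $(A,e)$. The left side of \eqref{split} is the {\sl conductor} of $\chi$. The non-zero $H_x^i$ are the {\sl steps}, and those with $x\ge1$ are {\sl free}. The {\sl total weight} is the sum \eqref{weight} taken over all $i\ge0$.

\para{2.2 Proposition.} {\sl The weight of a splitting is at most $\sum R'_j[0,e_j)$, and its total weight is at most $\sum R_j[0,e_j)$. Suppose that all $e_j-1$ lie in $E_j$ and are prime to $p$. If either bound is attained, then \eqref{split} is an equality for all $\chi\neq0$.}

\pf Choose points $a_1,\dots,a_N\ne0$ in distinct $C$-orbits, over an algebraically closed field $\kappa\supseteq k$. Attach $H_0$ to $0$, $H_x$ to $a_x$, and the translates of $H_x$ to the translates of $a_x$. Write $H_a$ for the filtration attached to $a$. Consider the invariant differentials
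$$\omega=\sum_a\sum_{i\ge0}v_{a,i}\,z_a^{-i}\,\frac{dz_a}{z_a},\qquad v_{a,i}\in H_a^i\otimes\kappa .$$
They form a space whose dimension is the total weight. Those involving only indices prime to $p$ form a subspace $\mathcal K$ of exact differentials, whose dimension is the weight.

Let $vz^{-i}dz/z$ be the leading term of $\omega\neq0$ at infinity. Then $i\ge0$, the vector $v$ has character $\theta^i$, and $p\nmid i$ if $\omega\in\mathcal K$. If $\chi(v)\ne0$, then $\chi(\omega)$ has order $i-1$ at infinity, hence at least $i+1$ finite poles counted with multiplicity. So the conductor of $\chi$ is at least $i+1$. It follows that $v\in\bigoplus_{e_j>i}A_j\otimes\kappa$. Counting leading terms gives both bounds.

If a bound is attained, all the permitted leading terms occur. Take $i=e_j-1$ and $v\in A_j\otimes\kappa$. The forms in $A_j^*$ killing $v$ form a proper submodule, which is zero. Hence every $\chi$ with $\chi(A_j)\ne0$ has conductor at least $e_j$. \qed

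\smallskip
In particular, {\sl no modification of a tight splitting can preserve its weight, lower some conductor and raise none.} For instance, a tight splitting has $H_x^0=H_x^1$ for all $x\ge0$.

\para{2.3 Sorted splittings and chains.} In the rest of this section the $m_j$ are integers prime to $p$, and $e_j=m_j+1$. Let $U$ be a splitting of one layer $(A,e)$. Call a step {\sl full} if it equals $A$, and {\sl proper} otherwise. The steps of $U_0$ are full, since $A$ is irreducible. We call $U$ {\sl sorted} if every orbit has at most $p$ steps and every orbit but the last has $p$ full steps.

For $0\le S\le e/n$, let $U(S)$ be the sorted splitting with $S$ free steps, all full, and $e-nS$ steps at $0$. Its orbits have weight $s(S-\lceil S/p\rceil)$ in total. Therefore
\begin{equation}\label{stable}
U(S)\text{ is tight}\iff R^p[e-nS,e)\ge s\lceil S/p\rceil .
\end{equation}
This always holds if $p\mid S$.

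A {\sl chain of length $j$} is a sequence of sorted tight splittings of $(A_1,e_1),\dots,(A_j,e_j)$, each of which {\sl dominates} the previous one. This means that it has a full step in every position $(x,i)$, $x\ge0$, where the previous one has a step. The {\sl type} $(N',S',T')$ of a chain records the numbers of orbits, of free steps, and of steps at $0$ of its last member. The chain is {\sl closed} if that member is $U(pN')$. The empty chain is closed, of type $(0,0,0)$.

The direct sum, position by position, of a chain of length $J$ is a tight splitting of $V$ with $N'$ orbits. Indeed, weights add, and the conductor of $\chi$ is computed in the last layer on which $\chi$ is non-zero.

\para{2.4 Lemma.} {\sl Let $U$ be a tight splitting of $(A,e)$ with $N$ orbits of at most $p$ steps each, $S$ free steps, and $t$ steps at $0$.

\textup{(i)} All proper steps lie in one orbit.

\textup{(ii)} If $N\le\lceil S/p\rceil$, the free steps can be rearranged into a sorted tight splitting with $N$ orbits.

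\textup{(iii)} If all orbits begin with a full step, then $R^p[t,e)=sN$ and at most one step is proper.}

\pf For any two proper steps $B,B'$ there is $\tau\in C$ such that neither of $B,\tau B'$ contains the other. Indeed, if $\dim B\le\dim B'$, use that $\bigcap_\tau\tau B'=0$.

(i) Suppose two orbits have proper steps. After translating one orbit by $C$, we have incomparable steps $U_1^i,U_2^{i'}$ with $i,i'\ge1$. Choose a basis of $A$ adapted to both filtrations. For a basis vector $v$, let $\alpha(v),\beta(v)\in[0,p-1]$ be its {\sl heights}, i.e., the numbers of steps of positive index of $U_1$ and $U_2$ containing it. Replace $U_1,U_2$ by the filtrations with heights $\min(\alpha+\beta,p-1)$ and $\max(\alpha+\beta-p+1,0)$, each having equal terms of index $0$ and $1$. The weight is unchanged.

Put $\Gamma(0)=0$, $\Gamma(a)=a+1$ for $0<a<p$, and $\Gamma(a)=a+2$ for $p\le a\le 2p-2$. The number $c_{U_1}(\chi)+c_{U_2}(\chi)$ changes from $\Gamma(\max\alpha)+\Gamma(\max\beta)$ to $\Gamma(\max(\alpha+\beta))$, the maxima being taken over the basis vectors not killed by $\chi$. So it does not increase. There are basis vectors with $\alpha(v)>\alpha(v')$ and $\beta(v)<\beta(v')$, and it strictly decreases for $\chi=v^*+v'^*$. This contradicts 2.2.

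(ii) By (i) the free steps are totally ordered by inclusion. List them in decreasing order and cut the list into groups of $p$. This gives $N$ orbits and preserves conductors and total weight. By (i), the old initial steps were $N-1$ full ones and a step $B$ such that at most $p(N-1)$ steps strictly contain $B$. The last new initial step is therefore contained in $B$, and the weight does not decrease. So the new splitting is tight, and by (i) it is sorted.

(iii) Subtracting the weight from the bound for the total weight gives $sN\le R^p[t,e)$. Since \eqref{split} is an equality, $e-t\le npN$, which gives the reverse inequality. So the total weight is maximal. Now regard each free step as an orbit by itself. If two steps $B,B'$ were proper, we could take them incomparable and replace them by $B+B'$ and $B\cap B'$. This preserves the total weight and raises no conductor. It lowers the conductor of a form that kills $B\cap B'$ but neither $B$ nor $B'$, contradicting 2.2. \qed

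\sect{3. Counting moduli}

\para{3.1 Ramification of a generic deformation.} Let $W$ and its jumps be arbitrary, and let $X_\Omega$ be as in 1.4(a). Let $H_0^u\subseteq W$ be the upper ramification groups of $X_\Omega\to\PP^1_z$ at a point over $0$. Let $H_x^u$, $1\le x\le N$, be those over representatives of the other $C$-orbits of branch points. Since $W$ is a $p$-group, $H_x^0=H_x^1$. If $n=1$, we list $0$ among the $N$ orbits and take $H_0$ trivial.

Fix a layer $j$. For $H\subseteq W$, let $U(H)$ be the image of $H\cap W_j$ in $A_j$, and put $U_x^i=U(H_x^i)$. As $A_j$ is central in $W/W_{j+1}$, these spaces do not depend on the chosen points upstairs, and $U_0^i$ is $C$-stable. For $0\ne\chi\in A_j^*$ put
$$w_\chi(H)=\begin{cases}1&\text{if }\chi(U(H))\ne0,\\ 1-(HW_j:W_j)^{-1}&\text{otherwise.}\end{cases}$$

\para{3.2 Proposition.} {\sl For all $0\ne\chi\in A_j^*$,}
\begin{equation}\label{cond}
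\sum_{i\ge0}\Big(w_\chi(H_0^i)+\sum_{x=1}^N\sum_{\tau\in C}w_{\chi\tau}(H_x^i)\Big)\le m_j+1 .
\end{equation}

\pf View $\chi$ as a complex character of $W_j$ and induce it to $W$. By Mackey's formula, $w_\chi(H)$ is the codimension of the $H$-invariants divided by $(W:W_j)$. So the Artin conductor at a point with ramification groups $H^u$ is $(W:W_j)\int_{-1}^\infty w_\chi(H^u)\,du$. On $X$ this integral is $m_j+1$. The sum of the Artin characters over all branch points is determined by the degrees of the fixed divisors \cite[VI]{Se}, so it is the same for $X$ and $X_\Omega$. Finally, $H^u\supseteq H^i$ for $i-1<u\le i$. \qed

\para{3.3 Proposition.} {\sl Put $e_j=\lfloor m_j\rfloor+1$, let $t_j$ be the number of $i\geq0$ with $U_0^i=A_j$, and put
$$K_j=\sum_{x\ge1}\sum_{p\nmid i}\dim U_x^i,\qquad d_j=R'_j[t_j,e_j)-K_j,\qquad D_j=d_1+\dots+d_j.$$
Then $h\le r+N-D_J-\epsilon$.}

\pf The branch points generate a field of transcendence degree at most $N-\epsilon$. Suppose that they and $W_j\backslash X_\Omega$ are defined over an algebraically closed field $k'\subseteq\Omega$. It suffices to show that $W_{j+1}\backslash X_\Omega$ needs at most $R'_j[0,t_j)+K_j=R'_j[0,e_j)-d_j$ further parameters.

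Let $\Sigma$ consist of the branch points, $0$ and $\infty$. The fundamental group of the affine curve $C\backslash(\PP^1-\Sigma)$ has $p$-cohomological dimension at most $1$. Hence the given homomorphism to $G/W_j$ has a lift to $G/W_{j+1}$ defined over $k'$. The lift given by $X_\Omega$ differs from it by a class $\xi\in H^1(\PP^1_\Omega-\Sigma,A_j)^C$. By 1.5 this is an $\Omega$-vector space with a $k'$-structure. The classes with ramification groups contained in the $U_x^i$, and unramified at infinity, form a $k'$-rational subspace $M$ of dimension $R'_j[0,t_j)+K_j$.

The conjugates of $\xi$ under $\mathrm{Aut}(\Omega/k')$ give lifts with the same jumps and the same spaces $U_x^i$. Fix an inertia subgroup of the fundamental group at each point of $\Sigma$. Under these lifts, the images of their upper ramification groups run through finitely many possibilities. Two lifts with the same images differ by an element of $M$. So $\xi$ modulo $M$ has a finite orbit, and is therefore $k'$-rational. Thus $\xi$ is defined over an extension of $k'$ of transcendence degree at most $\dim M$. \qed

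\para{3.4 A normalization.} For $x\ge1$, replace $H_x$ by the non-trivial ones among the filtrations
$$(H_x^{ap+1},H_x^{ap+1},H_x^{ap+2},\dots,H_x^{ap+p-1},1,\dots),\qquad a\ge0 .$$
This preserves \eqref{cond} and the $d_j$, and does not decrease $N$. So 3.2 and 3.3 remain valid. {\sl From now on every orbit has at most $p$ steps (non-trivial terms), the first two being equal.}

Let $N_j$ be the number of orbits with $H_x^0\not\subseteq W_{j+1}$. Let $S_j$ and $T_j$ be the numbers of free steps, respectively steps at $0$, not contained in $W_{j+1}$. Then $N_J=N$, $N_0=S_0=T_0=D_0=0$ and $T_j=\max(T_{j-1},t_j)$.

\para{3.5 Lemma.} {\sl Fix $j$ and put
$$\sigma=\max(0,T_{j-1}-t),\qquad e'=m_j+1-\sigma(1-1/p),\qquad L=(e'-t)/n .$$

\textup{(i)} $K+sN_j\le sL$. If equality holds, every free step not contained in $W_{j+1}$ has $U_x^i\ne0$.

\textup{(ii)} The number $d'=R'[t,\lfloor e'\rfloor)-K$ satisfies $0\le d'\le d$ and $N_j-d'\le\lceil\lfloor L\rfloor/p\rceil$.}

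\pf (i) Let $\bar w(H)$ be the average of $w_\chi(H)$ over $\chi\ne0$. We claim that, for $H\not\subseteq W_{j+1}$,
$$s\bar w(H)\ge\tfrac12\big(s+\dim U(H)\big)\ge\dim U(H).$$
If $U(H)=0$, then $\bar w(H)\ge1-1/p>1/2$, so the first inequality is strict. If $U(H)$ has codimension $c<s$, then $\bar w(H)\ge1-(p^c-1)/(p^s-1)$, and we need $2s(p^c-1)\le c(p^s-1)$. This is trivial for $c=0$. As $(p^c-1)/c$ increases with $c$, it remains to take $c=s-1>0$. For $s=2$ the inequality says $p\ge3$, and for $s\ge3$ it follows from $2s\le p(s-1)$.

Use the first inequality of the claim for the first two steps of an orbit, and the second for the others. Summing gives $K+sN_j\le s\sum_{x\geq1,i}\bar w(H_x^i)$. The steps at $0$ contribute at least $t+\sigma(1-1/p)$ to \eqref{cond}. Averaging \eqref{cond} over $\chi$ proves (i).

(ii) By \eqref{cond}, the $U_x^i$ form a splitting of $(A,\lfloor e'\rfloor)$, after discarding zero orbits. So $d'\ge0$ by 2.2, and clearly $d'\le d$. Put $a=\lceil\lfloor L\rfloor/p\rceil$. Then $R'[t,\lfloor e'\rfloor)\ge s(\lfloor L\rfloor-a)$, and $K+sN_j\le s\lfloor L\rfloor+s-1$ by (i). Hence $d'\ge s(N_j-a)-s+1$, which is at least $N_j-a$ if $N_j>a$. \qed

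\para{3.6 Theorem.} {\sl For every local action, $h\le r+\lfloor m/np\rfloor+1-\epsilon$. If $m<p$, then $h\le r$.}

\pf All $d_j$ are non-negative. So 3.5(ii), applied to the last layer, gives
$$N-D_J\le N-d_J\le\big\lceil\lfloor (m+1)/n\rfloor/p\big\rceil\le\lfloor m/np\rfloor+1 .$$
By 3.3 this proves the first assertion, and the second if $n=1$.

Let $n>1$ and $m<p$, and take $j=J$. Let $N^\circ$ be the number of orbits with $U_x^0=0$. Each contributes at least $2n(1-1/p)\ge n$ to \eqref{cond}, so the $U_x^i$ form a splitting of $(A,e-nN^\circ)$. The bound for its total weight gives
$$R[0,t)+K+(N-N^\circ)\le R[0,e)-sN^\circ ,$$
whence $K+N\le R[t,e)$. The only possible multiple of $p$ in $[t,e)$ is $0$. So $N\le d_J$, as required, unless $t=0$ and $0\in E_J$.

This case does not occur. If $0\in E_J$, then $A_J=\langle\gamma\rangle$ commutes with $C=\langle\tau\rangle$. The element $\gamma\tau$ has a fixed point on $X$, hence on $X_\Omega$. That point is fixed by both $\gamma$ and $\tau$, so it lies over $0$, and $t>0$. \qed

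\sect{4. The optimal bound}

We keep the notation of section 3, and assume that the $m_j$ are integers prime to $p$.

\para{4.1 Lemma.} {\sl For each $j$, one of the following holds.

\textup{(A)} $d\ge1$ and $N_j-d\le(e-T_{j-1})/np$.

\textup{(B)} Every step $H_x^i\not\subseteq W_j$, $x\geq0$, has $U_x^i=A$. The free steps $U_x^i$ can be rearranged, keeping $U_0$, into a sorted tight splitting $U'$ of $(A,e)$ with $N_j-d$ orbits. If moreover $N_j-d=N_{j-1}$, then $U'$ has at most one proper step and $R^p[t,e)=s(N_j-d)$.}

\pf Suppose first that $d=0$. Then the $U_x^i$ form a tight splitting, so all its conductors equal $e$. By \eqref{cond}, $w_\chi(H_x^i)=0$ whenever $\chi(U_x^i)=0$. This is the first assertion of (B), and it shows that the splitting has $N_j$ orbits and $S_j$ free steps. Since $e\le t+nS_j$, 3.5(ii) gives $N_j\le\lceil S_j/p\rceil$. If $N_j=N_{j-1}$, all orbits begin with a full step. So (B) follows from 2.4.

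Suppose next that $\sigma>0$. The interval $[\lfloor e'\rfloor,e)$ contains at least $\sigma(1-1/p)/n$ of the numbers $m_j,m_j-n,\dots$, including the first. At least half of them are prime to $p$. Hence
$$d-d'\ge\max\Big(1,\frac{\sigma}{np}\Big)\ge\frac{p-1}p+\frac{\sigma}{np^2}.$$
On the other hand $nL=e-T_{j-1}+\sigma/p$, and $N_j-d'\le(L+p-1)/p$ by 3.5(ii). Together these give (A).

There remains the case $d\ge1$, $\sigma=0$. Now $L=(e-t)/n$ and $t\ge T_{j-1}$. Put $a=\lceil L/p\rceil$. If $N_j-d<a$, then (A) holds. So assume $1\le d\le N_j-a$. Since $R^p[t,e)\le sa$, we have
$$d\ge s(N_j-a)+\big(R[t,e)-K-sN_j\big).$$
If $L\notin\Z$, then $R[t,e)\ge s\lfloor L\rfloor+1$, because $m_j-n\lfloor L\rfloor\ge t$. By 3.5(i) the bracket is then at least $2-s$, so $d>N_j-a$, a contradiction. Hence $L\in\Z$ and the bracket is non-negative. This forces
$$s=1,\qquad d=N_j-a,\qquad R^p[t,e)=a,\qquad K+N_j=L.$$
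By 3.5(i), all $S_j$ free steps give full steps in $A$, and so $S_j=L$. By \eqref{stable}, (B) holds with $U'=U(L)$. \qed

\para{4.2 Theorem.} {\sl There is a chain of length $J$ with at least $N-D_J$ orbits. Consequently $h\le r+\nu$.}

\pf The consequence follows from 2.3 and 3.3. We construct, by induction on $j$, a chain of length $j$ whose type $(N',S',T')$ satisfies:
\begin{itemize}
\item[(1)] $N'\ge N_j-D_j$ and $T'\le T_j+npD_j$;
\item[(2)] either the chain is closed, or $N'=N_j-D_j$ and $T'+nS'\le T_j+nS_j$;
\item[(3)] for $0\le a<N'$ there is a closed chain of length $j$ with $a$ orbits.
\end{itemize}
For $j=0$ take the empty chain. Let $M$, of type $(N',S',T')$, be the chain found for $j-1$. Write $e=e_j$, $t=t_j$ and $D=D_{j-1}$.

For every integer $a$ with $0\le a\le(e-T')/np$ there is a closed chain $M_a$ of length $j$ with $a$ orbits. To get it, append $U(pa)$ to $M$ if $a\ge N'$, and to the chain given by (3) if $a<N'$. The new chain will be some $M_a$, or an extension of $M$. An extension of $M$ with $a+1$ orbits has $T'+npa\le e$, because its last member is sorted. So in both cases (3) is automatic.

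In case (A) of 4.1, take $M_a$ with $a=\lfloor(e-T')/np\rfloor$. By (1), $a\ge N_j-d_j-D$. Its number of steps at $0$ is $e-npa<T'+np\le T_j+npD_j$, since $d_j\geq1$.

In case (B) we have $T_j=t$. The splitting $U'$ has $S_j$ free steps, at least $S_{j-1}$ of them full, and all its conductors equal $e$. Hence
\begin{equation}\label{sandwich}
T_{j-1}+nS_{j-1}\le e\le t+nS_j\le t+np(N_j-d_j).
\end{equation}
Put $N^*=N_j-D_j$. If $N^*\ge1$, form $U''$ by deleting the first $D$ orbits of $U'$ and adding $npD$ steps at $0$. This changes neither weight nor conductors. So $U''$ is sorted and tight, of type $(N^*,S_j-pD,t+npD)$. If it dominates the last member of $M$, appending it gives (1) and (2). Note that $t+npD\ge T'$. We distinguish three cases.

{\sl Case $N^*>N'$.} Then $U''$ dominates, since its first $N'$ orbits have $p$ full steps.

{\sl Case $N^*<N'$, or $N^*=N'$ with $M$ closed.} Put $a=\max(N^*,0)$. The last member of $M$ has at least $a$ orbits with $p$ full steps, so $T'+npa\le e$. Take $M_a$. By \eqref{sandwich}, $e-npa\le t+npD$, which gives (1).

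{\sl Case $N^*=N'$ with $M$ not closed.} By (2), $N_j-d_j=N_{j-1}$. So by 4.1(B), $U''$ has at most one proper step and $R^p[t+npD,e)=sN^*$. If $S'<S_j-pD$, then $U''$ dominates. Otherwise we append $U(S')$, which has $N^*$ orbits. By (2) and \eqref{sandwich},
$$T'\le e-nS'\le t+npD .$$
The first inequality shows that $U(S')$ exists and dominates. The second gives (1), and shows by \eqref{stable} that $U(S')$ is tight. Condition (2) is the inequality $e\le t+nS_j$. \qed

\sect{PART B: CONSTRUCTION OF DEFORMATIONS}

\sect{5. Elementary abelian wild inertia}

\para{5.1 Theorem.} {\sl If $W$ is elementary abelian, then $h\ge r+\nu$.}

\pf By 1.5 the jumps are integers prime to $p$. By Maschke's theorem we may identify $W$ with $V$ so that $W^i=\bigoplus_{m_j\ge i}A_j$. Then $X$ is given by a reduced sum $f_X=\sum v_iz^{-i}$, where $v_i\in W^i\otimes k$ has character $\theta^i$.

Take a tight splitting with $N=\nu+\epsilon$ orbits. Use the notation of the proof of 2.2, with $a_1,\dots,a_N$ algebraically independent over $k$ and $\kappa=\overline{k(a_1,\dots,a_N)}$. Write $c_a=c_{H_a}$. By tightness, for each $v_i\ne0$ there is $\omega_i\in\mathcal K$ with leading term $d(v_iz^{-i})$ at infinity. We need a primitive of $\omega_i$ with leading term $v_iz^{-i}$ and controlled poles.

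Let $\mathcal G$ be the $\kappa[z]$-module of those $q\in V\otimes\kappa(z)$ such that, for all $\chi$ and all finite points $a$, $\chi(q)$ has a pole of order at most $\lceil c_a(\chi)/p\rceil$ at $a$. Define $\mathcal F$ in the same way with $p\lceil c_a(\chi)/p\rceil$. Choose a basis $(q_l)$ of $\mathcal G$ whose leading coefficients at infinity are linearly independent. Any basis with minimal sum of degrees has this property. A local check, in a basis of $V$ adapted to $H_a$, shows that the $\varphi(q_l)$ form a basis of $\mathcal F$.

Termwise integration gives a primitive $\sum u_l(z)\varphi(q_l)\in\mathcal F$ of $\omega_i$. Delete from the polynomials $u_l$ all monomials with exponent divisible by $p$. The result is still a primitive. Its order at infinity is prime to $p$, because the leading coefficients of the $\varphi(q_l)$ are independent. So its leading term is $v_iz^{-i}$. Averaging over $C$ gives an invariant primitive $f_i\in\mathcal F$ with this leading term.

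The Artin--Schreier class of $\chi(f_i)$ has conductor at most $c=c_a(\chi)$ at $a$. This is clear if $c=0$, and otherwise $c\ge2$ by the remark after 2.2. Polar terms of order prime to $p$ have order at most $c-1$, since $df_i=\omega_i$. The others reduce to terms of order at most $\lceil c/p\rceil\le c-1$.

Let $f_*$ be the generic invariant reduced sum with $v_{a,i}\in H_a^i\otimes\Omega$. It involves $r$ new indeterminates, since the splitting is tight. With one more indeterminate $\lambda$, put
$$f=\sum_i\lambda^{-i}f_i(z/\lambda)+f_*(z/\lambda).$$
Expansion at infinity shows that $f$ is $\lambda$-integral and reduces to $f_X$. By \eqref{split} and the conductor-discriminant formula, the different of the cover defined by $f$ has degree at most that of $X$. A field of definition contains the branch points $\lambda a_x$, which are algebraically independent. It also contains the coefficients of the reduced representative of $f$, of which $r$ are independent over $\kappa(\lambda)$. So $\mu\ge N+r$, and 1.4(b) concludes the proof. \qed

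\sect{6. Regular actions}

\para{6.1 The filtered group algebra.} Let $W=W^1\supseteq\dots\supseteq W^{m+1}=1$ be any $C$-stable series satisfying \eqref{regular}. Put $\Lambda=\Lambda_0=\F_p[W]$. For $j\ge1$, let $\Lambda_j$ be the ideal spanned by the products $(\gamma_1-1)\cdots(\gamma_a-1)$ with $\gamma_l\in W^{i_l}$ and $\sum i_l\ge j$. We use the following theorem of Jennings and Lazard (\cite{La}, \cite[Ch.\ 3]{Pa}). Let $\gamma_1,\gamma_2,\dots$ lift bases of the successive quotients $W^i/W^{i+1}$, and let $i_l$ be the level of $\gamma_l$. Then the ordered monomials $\prod(\gamma_l-1)^{\alpha_l}$ with $0\le\alpha_l<p$ and $\sum\alpha_li_l\ge j$ form a basis of $\Lambda_j$.

Put $w=(p-1)\sum i_l$, so that $\Lambda_{w+1}=0$. Let $\langle\alpha,\beta\rangle$ be the coefficient of $1$ in $\alpha\beta$. For this perfect pairing, $\Lambda_{j+1}^\perp=\Lambda_{w-j}$ by comparison of dimensions.

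Let $B$ be a polynomial ring over $k$, or a field containing $k$. By a {\sl torsor} we mean a $W$-Galois \'etale $B[z^{-1}]$-algebra $\mathcal L$, with an extension of the action to $G$ such that $\tau z=\theta(\tau)z$. Let $\mathcal L_{\le c}$ consist of the elements with pole order at most $c$ at all places over $z=0$ of $\mathcal L\otimes\mathrm{Frac}\,B$, where $\mathrm{ord}(z)=1$. It is zero for $c<0$. Call $\mathcal L$ {\sl bounded} if there is
$$F\in1+\sum_{j\ge1}\mathcal L_{\le j/p}\otimes\Lambda_j\quad\text{with}\quad(\gamma\otimes1)F=F\gamma\quad(\gamma\in W).$$
By averaging we may take $F$ invariant under $C$, which acts on $\Lambda$ by conjugation. The element $f=\varphi(F)F^{-1}$ is fixed by all $\gamma\otimes1$, so it lies in $1+\sum_{j\ge1}B[z^{-1}]_{\le j}\otimes\Lambda_j$. Quotients and specializations of bounded torsors are bounded.

Put $\mathcal L[d]=\{\psi\in\mathcal L:\Lambda_j\psi\subseteq\mathcal L_{\le(d-j)/p}\text{ for all }j\ge0\}$. The identity
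$$(\gamma-1)(\psi\psi')=(\gamma-1)\psi\cdot\psi'+\psi\cdot(\gamma-1)\psi'+(\gamma-1)\psi\cdot(\gamma-1)\psi'$$
shows that $\mathcal L[d]\mathcal L[d']\subseteq\mathcal L[d+d']$. The solutions of $(\gamma\otimes1)F=F\gamma$ are the elements $F=\sum_\gamma\gamma(\psi)\otimes\gamma^{-1}$, and $\langle F,\alpha\rangle=\alpha\psi$ for $\alpha\in\Lambda$. By duality, {\sl $\mathcal L$ is bounded if and only if $\mathcal L[w]$ contains an element of trace $1$.}

\para{6.2 Proposition.} {\sl Let $A=W^m$. Every bounded torsor $\bar{\mathcal L}$ for $W/A$ lifts to a bounded torsor for $W$. The lift can be chosen so that it remains bounded after twisting by any invariant element of $B[z^{-1}]_{\le m}\otimes A$.}

\pf The group $A$ is central and elementary abelian. Let $I=(A-1)\Lambda$ and $\Lambda'=\Lambda/I\Lambda_1$, with the image filtration. The kernel of $\Lambda'\to\F_p[W/A]$ is identified with $A$ by $a\mapsto a-1$. It is killed by $\Lambda'_1$ on both sides and lies in $\Lambda'_m$. It meets $\Lambda'_{m+1}$ trivially, by the basis theorem and the inclusion $I\Lambda_1\subseteq\Lambda_{m+1}$. Choose a linear projection $\pi:\Lambda'\to A$ killing $\Lambda'_{m+1}$.

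Lift the elements $\bar F,\bar f$ belonging to $\bar{\mathcal L}$ to $C$-invariant elements $F_0,f'$ with coefficients in $\Lambda'$ and the same bounds on pole orders. Then $f'F_0-\varphi(F_0)$ lies in $\bar{\mathcal L}\otimes A$. Applying $\pi$ shows that it lies in $\bar{\mathcal L}_{\le m}\otimes A$. Define an $A$-Galois extension $\mathcal L$ of $\bar{\mathcal L}$ by
$$\varphi(\eta)-\eta=f'F_0-\varphi(F_0).$$
Equivalently, we adjoin a solution $F'=F_0+\eta$ of $\varphi(F')=f'F'$ lifting $\bar F$. Let $\gamma\in W$ act by $F'\mapsto F'\gamma$, and let $C$ act so that $F'$ is invariant. This makes $\mathcal L$ a torsor for $W$. We have $\eta\in\mathcal L_{\le m/p}\otimes A$, so $F'\in\sum_{j\geq0}\mathcal L_{\le j/p}\otimes\Lambda'_j$.

Let $y_1,\dots,y_c$ be the coordinates of $y=\pi(F')$ in a basis of $A$. For $\alpha\in\Lambda_j$ we have $\alpha y=\pi(F'\alpha)$, which shows that $y_l\in\mathcal L[m]$. The group $A$ acts on $y$ by translations, so $\prod(-y_l^{p-1})$ has trace $1$ over $\bar{\mathcal L}$. Take $\bar\psi\in\bar{\mathcal L}[w-(p-1)mc]$ of trace $1$. Then $\bar\psi\prod(-y_l^{p-1})$ lies in $\mathcal L[w]$ and has trace $1$. So $\mathcal L$ is bounded. Twisting by an element of $B[z^{-1}]_{\le m}\otimes A$ amounts to adding it to $f'$, and the same proof applies. \qed

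\smallskip
To bound ramification, we test whether a generic automorphism close to the identity extends. This idea is borrowed from the criteria of Abrashkin and of Abbes--Saito; see \cite{Ab,AS}. Jumps of particular nilpotent extensions are computed in \cite{GS,Im}.

\para{6.3 Lemma.} {\sl Let $\kappa$ be algebraically closed, and let $\mathcal E/\kappa((z))$ be Galois with group a $p$-group $H$. Let $\xi$ be an indeterminate and $u>0$ an integer. Let $\alpha$ be a continuous $\kappa(\xi)$-automorphism of $\kappa(\xi)((z))$ with $\alpha(z)=z(1+c\xi z^u+\cdots)$, $c\in\kappa^*$. Suppose that $\alpha$ has an extension $\tilde\alpha$ to $\mathcal E\cdot\kappa(\xi)((z))$ whose conjugation action on $H$ has $p$-power order. Then $H^u=1$.}

\pf Use induction on $|H|$. If $H\ne1$, then $\tilde\alpha$ fixes a non-zero character $H\to\F_p$. Let $\eta^p-\eta=f$ define the corresponding subfield $\mathcal E_1$, where $f$ has a pole of order $l$ prime to $p$. Then $\delta=\tilde\alpha\eta-\eta$ lies in $\kappa(\xi)((z))$, and
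$$\delta^p-\delta=\alpha f-f=c'\xi z^{u-l}+\cdots,\qquad c'\in\kappa^*.$$
In $\kappa(\xi)$, the element $c'\xi$ is neither a $p$-th power nor of the form $a^p-a$. Hence $u>l$. After composing $\tilde\alpha$ with an element of $H$, which preserves the hypothesis, we have $\delta=-c'\xi z^{u-l}+\cdots$.

Take a uniformizer $z_1=\eta^az^b$ of $\mathcal E_1$, so that $p\nmid a$. Then $\tilde\alpha(z_1)=z_1(1+c''\xi z_1^{u_1}+\cdots)$ with $c''\in\kappa^*$ and $u_1=l+p(u-l)$. By induction, $\mathrm{Gal}(\mathcal E/\mathcal E_1)^{u_1}=1$. Since $u>l$, this group is $H^u$ by Herbrand's formula. \qed

\para{6.4 Proposition.} {\sl The upper ramification groups $H^u$ at $z=0$ of a bounded torsor over an algebraically closed field $\kappa$ satisfy $H^u\subseteq W^{\lceil u\rceil}$ for $u>0$.}

\pf Passing to the quotients $W/W^{i+1}$, it suffices to show that $H^u=1$ for $u>m$. We work modulo $\Lambda_{m+1}$. The group $W$ embeds in $\Lambda/\Lambda_{m+1}$, so the coordinates of $F$ generate the local extension. Put $z=z_1^c$ with $p\nmid c$. This base change multiplies the upper jumps by $c$. Let $u=cm+1$ and $\alpha(z_1)=z_1(1+\xi z_1^u)$, and consider the ring
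$$\mathcal M=\sum_{j=0}^m z^{-j}\kappa(\xi)[[z_1]]\otimes(\Lambda_j/\Lambda_{m+1}).$$
We have $f\in\mathcal M^*$ and $\alpha f-f\in z_1^u\mathcal M$. Also $\varphi(z_1^v\mathcal M)\subseteq z_1^{v+1}\mathcal M$ for $v\ge u$. So $Q\mapsto\alpha(f)^{-1}\varphi(Q)f$ is a contraction of $1+z_1^u\mathcal M$. Its fixed point $Q$ satisfies $\varphi(QF)=\alpha(f)QF$.

Let $\tilde\alpha$ extend $\alpha$ to a separable closure. Then $\tilde\alpha F$ solves the same equation, so $\tilde\alpha F=QF\beta$ with $\beta$ in the finite $p$-group $1+\Lambda_1/\Lambda_{m+1}$. Hence $\tilde\alpha$ preserves the local extension and acts on its Galois group as conjugation by $\beta$. By 6.3, all jumps are smaller than $m+1/c$. Now let $c$ tend to infinity. \qed

\para{6.5 Theorem.} {\sl For a regular action, $h\ge r$.}

\pf Apply 6.1 to the ramification filtration. We construct, by induction on $|W|$, a bounded torsor over $B=k[\xi_1,\dots,\xi_r]$ whose fibre at the origin is $X$ and whose generic fibre has $r$ moduli. Let $A=W^m$, and lift the family for $A\backslash X$ by 6.2. At the origin, the lift differs from $X$ by an invariant class with values in $A$. Both torsors have last jump at most $m$, by 6.4. So this class has a reduced representative of degree at most $m$ in $z^{-1}$.

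The invariant reduced sums of degree at most $m$ form a space of dimension $\sum_{i\le m,\,p\nmid i}\ell_i(A)$, which is the contribution of $A$ to $r$. Twist the lift by the sum of the class just found and the generic element of this space. The result is bounded and has fibre $X$ at the origin. An algebraically closed field of definition of its generic fibre contains the old variables, by induction. It then contains the new ones, by uniqueness of reduced representatives. This completes the construction.

Substitute $\lambda\xi_i$ for $\xi_i$. By 6.4, the different of the generic fibre has degree at most that of $X$. The only branch point is $0$, so 1.4(b) gives $h\ge r$. \qed

\para{6.6 Remark.} Let a $C$-stable series satisfy \eqref{regular}. Suppose that, whenever $W^i/W^{i+1}\neq0$, we have $p\nmid i$ and every irreducible constituent of this quotient contains $\theta^i$. Then the series is the ramification filtration of a regular action. Indeed, lift layer by layer using 6.2, and twist by a general invariant term $vz^{-i}$ at level $i$. By 6.4 the new layer has no jump above $i$, and the general twist makes the $i$-th ramification group equal to the whole layer.

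Every group $W\rtimes C$ has such a series: take a chain of normal subgroups with irreducible quotients, and place them at suitable levels with $m_{j+1}>pm_j$. If $W$ has exponent $p$ and class less than $p$, its lower central series gives a regular action with $n=1$ and $m<p$.

\sect{7. The main theorem and examples}

\para{7.1 Proof of the Main Theorem.} Part (a) follows from 4.2 and 5.1. The inequality in (b) is 4.2. To attain it, consider the action of $V\rtimes C$ on $\varphi(\eta)-\eta=\sum v_jz^{-m_j}$, with $v_j\in A_j\otimes k$ a general vector of character $\theta^{m_j}$. By 1.5 it has the given data, and (a) applies. Part (c) is 3.6, and (d) follows from 6.5 and 3.6. \qed

\para{7.2 Corollary.} {\sl Let $X$ be a curve of genus $g\ge2$ and $p$-rank $f>g-p(p-1)/2$, and let $G\subseteq\mathrm{Aut}(X)$. Then at each wild branch point $W=(\Z/p\Z)^t$ has a single jump $m<p$, and \eqref{global} holds with}
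$$h=\frac{t}{[\F_p(\zeta_n^m):\F_p]}\cdot\#\{0<i\le m:\ i\equiv p^am\bmod n\ \text{for some }a\}.$$

\pf Let $l$ be the last lower jump of $W$. Subtracting twice the Deuring--Shafarevich formula for $X\to W\backslash X$ from Hurwitz's formula gives $2(g-f)\ge(l-1)(p-1)$. So $l\le p$. The lower jumps are congruent modulo $p$ \cite[IV, Prop.\ 11]{Se}, and the first is prime to $p$. Hence there is just one, it is less than $p$, and (d) applies. \qed

\para{7.3 Computing $\nu$.} By 4.2 and 5.1, the number $\nu+\epsilon$ is the largest number of orbits in a chain of length $J$. So it can be computed one layer at a time. If all $A_j$ have dimension $1$, for instance if $n\mid p-1$, there are no proper steps. Then \eqref{stable} gives
$$\nu=\max\lceil S_J/p\rceil-\epsilon .$$
Here we put $S_0=0$ and $m_0=-1$, and the maximum is over the integer sequences such that, for every $j$,
\begin{itemize}
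\item $0\le S_j-S_{j-1}\le(m_j-m_{j-1})/n$;
\item exactly $\lceil S_j/p\rceil$ of the $S_j$ numbers $m_j,m_j-n,\dots,m_j-(S_j-1)n$ are divisible by $p$.
\end{itemize}
For $n=1$ we can take $S_j=m_j+1$, so $\nu=\lfloor m/p\rfloor$. Suppose next that $1<n\mid p-1$ and that $W=(\Z/p\Z)^t$ has a single jump $m$. Then $\nu$ is the number of multiples $i$ of $p$ with $0<i\le m$ and $i\equiv m\bmod n$. Therefore
$$h=\lceil m/n\rceil+(t-1)\cdot\#\{0<i\le m:\ i\equiv m\bmod n,\ p\nmid i\}.$$
In the example of the introduction, $(p,n,t,m)=(5,2,2,7)$. So $h=7$ and $\dim H_{X,\rho}=-3+2+7=6$.

\para{7.4 Example (a non-normal ramification group).} Let $p=3$, $n=13$ and $W=A_1\oplus A_2\oplus A_3$, with $A_j\cong\F_{27}$ and jumps $8,46,47$. Each $E_j$ consists of the classes $7,8,11$ modulo $13$. Its positive elements up to $47$ that are prime to $3$ are $7,8,11,20,34,37,46,47$. So $r=2+7+8=17$.

The group $C$ permutes the $13$ planes of $A_2$ transitively. Let $B$ be one of them. Take $H_0^i=W$ for $i\le8$ and $H_0^9=0$, and take one orbit with steps
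$$A_2\oplus A_3,\qquad A_2\oplus A_3,\qquad B\oplus A_3 .$$
The conductors are $9$, $47$ and $48$, and the weight is $6+6+5=17$. So this splitting is tight. Every chain has at least $9$ steps at $0$, and $9+39=48$ leaves no room for a second orbit. Hence $\nu=1$ and $h=18$.

Chains without proper steps would give only $17$. They have $S_1=0$ and $S_2=S_3\le2$, and neither $U(1)$ nor $U(2)$ is tight in the third layer, because $R^p[22,48)=2<3$.

\para{7.5 Example (Heisenberg inertia).} Let $n=1$, and let $W$ be the non-abelian group of order $p^3$ and exponent $p$. Suppose the upper jumps are $a,a,c$ with $2a\le c<p$. Such actions exist by 6.6, and all of them are regular. Hence $h=2a+c$ for every one of them.

\begin{thebibliography}{99}\small
\bibitem{AS} A.\ Abbes and T.\ Saito, Ramification and cleanliness, Tohoku Math.\ J.\ 63 (2011).
\bibitem{Ab} V.\ Abrashkin, A ramification filtration of the Galois group of a local field III, Izv.\ Ross.\ Akad.\ Nauk Ser.\ Mat.\ 62 (1998).
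\bibitem{BM} J.\ Bertin and A.\ M\'ezard, D\'eformations formelles des rev\^etements sauvagement ramifi\'es de courbes alg\'ebriques, Invent.\ Math.\ 141 (2000).
\bibitem{BC} J.\ Byszewski and G.\ Cornelissen, Which weakly ramified group actions admit a universal formal deformation?, Ann.\ Inst.\ Fourier 59 (2009).
\bibitem{CK} G.\ Cornelissen and F.\ Kato, Equivariant deformation of Mumford curves and of ordinary curves in positive characteristic, Duke Math.\ J.\ 116 (2003).
\bibitem{CM} G.\ Cornelissen and A.\ M\'ezard, Rel\`evements des rev\^etements de courbes faiblement ramifi\'es, Math.\ Z.\ 254 (2006).
\bibitem{DH} H.\ Dang and M.\ Hippold, The moduli space of cyclic covers in positive characteristic, arXiv:2306.14711.
\bibitem{GS} F.\ Gundlach and B.\ Seguin, Counting two-step nilpotent wildly ramified extensions of function fields, arXiv:2502.18207.
\bibitem{Im} K.\ Imai, Ramification groups of Galois extensions over local fields of positive characteristic with Galois group isomorphic to the group of unitriangular matrices, arXiv:2508.21312.
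\bibitem{Ka} N.\ Katz, Local-to-global extensions of representations of fundamental groups, Ann.\ Inst.\ Fourier 36 (1986).
\bibitem{Ko} A.\ Kontogeorgis, On the tangent space of the deformation functor of curves with automorphisms, Algebra Number Theory 1 (2007).
\bibitem{La} M.\ Lazard, Sur les groupes nilpotents et les anneaux de Lie, Ann.\ Sci.\ \'Ecole Norm.\ Sup.\ 71 (1954).
\bibitem{OP} A.\ Obus and R.\ Pries, Wild cyclic-by-tame extensions, arXiv:0807.4790.
\bibitem{Pa} D.\ Passman, The algebraic structure of group rings, Wiley, 1977.
\bibitem{Po} F.\ Pop, The Oort conjecture on lifting covers of curves, Ann.\ of Math.\ 180 (2014).
\bibitem{Pr} R.\ Pries, Equiramified deformations of covers in positive characteristic, arXiv:math/0403056.
\bibitem{PZ} R.\ Pries and H.\ J.\ Zhu, The $p$-rank stratification of Artin--Schreier curves, Ann.\ Inst.\ Fourier 62 (2012).
\bibitem{Se} J.-P.\ Serre, Corps locaux, Hermann, 1968.
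\end{thebibliography}

\end{document}
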